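\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cluster}{\mathcal{C}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\title{Critical inhomogeneous random graphs\\ via random seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of van der Hofstad's theorem on the largest cluster of
the Norros--Reittu random graph in its critical window. This cluster has order
$n^{2/3}$ when the weights have a tail bounded by a power law with exponent
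$\tau>4$, and order $n^{(\tau-2)/(\tau-1)}$ when they obey a power law with
$\tau\in(3,4)$. We place seeds at random and count the vertices connected to a
seed. A very large cluster would make this count too large. If all clusters
were small, the count would be roughly linear in the density of seeds.
Sellke's threshold construction and Chebyshev's inequality exclude both
possibilities. One argument covers both ranges of $\tau$ and the whole window,
under the original hypotheses and with error probabilities of smaller order
than those in the original statement.
\end{abstract}

\section{Introduction and results}

Van der Hofstad \cite{Hof} found the order of the largest cluster in critical
rank-1 inhomogeneous random graphs, and showed that it changes when the third
moment of the weights becomes infinite. His proof, like later proofs of parts
of his result, proceeds through the analysis of individual clusters.

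Here we prove his two main theorems by looking at the union of many clusters.
Unlike a single critical cluster, this union has a predictable size. The only
probabilistic tools we need are the inequalities of Markov and Chebyshev and
the lack of memory of the exponential distribution. No result from the random
graph literature is used.

\subsection{The rank-1 model}

Let $W\geq0$ be a random variable with distribution function $F$. Put
$q(y)=\inf\{s\colon 1-F(s)\leq y\}$ for $y\in(0,1)$, and $q(1)=0$. Vertex
$i\in[n]=\{1,\ldots,n\}$ has weight $w_i=q(i/n)$. We write
$w(B)=\sum_{i\in B}w_i$ and $\ell_n=w([n])$.

Given a sequence $\vep_n\to0$, we consider the Norros--Reittu graph \cite{NR}
with the perturbed weights $(1+\vep_n)w_i$. Its edges are independent, and
$ij$ is present with probability
\begin{equation}\label{e:model}
p_{ij}=1-\e^{-\theta w_iw_j},\qquad\text{where}\quad
\theta=\frac{1+\vep_n}{\ell_n}.
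\end{equation}
The phase transition takes place when $\nu=\expec[W^2]/\expec[W]$ equals $1$;
see \cite{BJR}. We call connected components \emph{clusters}, and write
$|\Cmax|$ for the number of vertices in a largest one.

\subsection{Results}

The following are Theorems 1.1 and 1.2 of \cite{Hof}. In both, $F$ and
$\Lambda>0$ are fixed and the graph is given by \eqref{e:model}.

\begin{theorem}[The critical window for $\tau>4$]\label{t:light}
Let $\nu=1$, and let $1-F(x)\leq c_Fx^{-(\tau-1)}$ for all large $x$, where
$\tau>4$ and $c_F>0$. If $|\vep_n|\leq\Lambda n^{-1/3}$, then there is a
$b=b(\Lambda)$ such that, for all large $n$ and all $\omega>1$,
\[
\prob\big(\omega^{-1}n^{2/3}\leq|\Cmax|\leq\omega n^{2/3}\big)\geq1-b/\omega.
\]
\end{theorem}

\begin{theorem}[The critical window for $\tau\in(3,4)$]\label{t:heavy}
Let $\nu=1$, and let $x^{\tau-1}[1-F(x)]\to c_F\in(0,\infty)$ as $x\to\infty$,
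where $\tau\in(3,4)$. If $|\vep_n|\leq\Lambda n^{-(\tau-3)/(\tau-1)}$, then
there is a $b=b(\Lambda)$ such that, for all large $n$ and all $\omega>1$,
\[
\prob\big(\omega^{-1}n^{(\tau-2)/(\tau-1)}\leq|\Cmax|
\leq\omega n^{(\tau-2)/(\tau-1)}\big)\geq1-b/\omega.
\]
\end{theorem}

To treat the two cases together, write $x\wedge y=\min\{x,y\}$ and set
\begin{equation}\label{e:scales}
\delta=(\tau\wedge4)-2\in(1,2],\qquad h=n^{1/(\delta+1)},\qquad
L=h^\delta=n/h.
\end{equation}
In either theorem, the window is $|\vep_n|\leq\Lambda h^{1-\delta}$ and the
asserted order of $|\Cmax|$ is $L$. We shall prove that, for all $\omega\geq1$,
\begin{equation}\label{e:tails}
\prob(|\Cmax|>\omega L)=O\big(\omega^{-(2\delta-1)}\big),\qquad
\prob(|\Cmax|<L/\omega)=O\big(\omega^{-(2-1/\delta)}\big).
\end{equation}
Both exponents exceed $1$, so \eqref{e:tails} implies both theorems.

Throughout, $n\geq n_0$. The number $n_0$ and all constants, including those
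implicit in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $F$, $\tau$ and
$\Lambda$. In particular, $\omega$ may depend on $n$.

\subsection{Discussion and related results}

\paragraph{The idea of the proof.}
The following is a heuristic. Let seeds have a small density $\gamma$, and let
$t$ be the fraction of the total weight that is connected to a seed. A vertex
of weight $w$ is connected to a seed with probability about
$1-\e^{-\gamma-tw}$. Since $\nu=1$, averaging over the vertices gives
$t\approx\gamma+t-\Theta(t^\delta)$, so that $t$ has order
$\gamma^{1/\delta}$. Random fluctuations should not disturb this when
$\gamma\gg1/L$. On the other hand, clusters with fewer than $1/\gamma$ vertices
contribute an amount that is roughly linear in $\gamma$. As $\gamma^{1/\delta}$
is not linear, some cluster must have at least of order $1/\gamma$ vertices.

\paragraph{Earlier proofs.}
In \cite{Hof}, a cluster is coupled to a thinned branching process. The total
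progeny is estimated from both sides by the Otter--Dwass formula and Fourier
inversion, the loss due to thinning is bounded, and a second moment argument
based on the BK inequality gives the lower bound on $|\Cmax|$.

The closest later work is by De Ambroggio and Pachon \cite{DP}. They keep the
branching process coupling and replace the Fourier analysis by the martingale
method of Nachmias and Peres \cite{NP}, using three versions of the cluster
exploration. Their results concern $\vep_n=0$. For $\tau>4$ they bound the lower
tail by $O(\omega^{-1/4})$, and for $\tau\in(3,4)$ they take $F$ to be exactly
Pareto. For Pareto weights they also obtain exponential bounds on the upper
tail, which are stronger than ours in their range. A short proof of the upper
bound for $\tau>4$ is in \cite{D1}, and random walk methods for other critical
models are developed in \cite{D2,D3}. Scaling limits in the manner of Aldous
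\cite{Ald} are proved in \cite{BHL1,Tur} for finite third moments and in
\cite{BHL2} for $\tau\in(3,4)$; the last of these uses estimates from
\cite{Hof}.

Our proof needs no estimate on the tail of the size of a given cluster, and
therefore no branching process, local limit estimate, optional stopping or
correlation inequality. Both bounds on $|\Cmax|$ come from one proposition. The
two ranges of $\tau$ are distinguished only in the deterministic
Lemma~\ref{l:weights}.

\paragraph{Origins of the ingredients.}
The seeds are the \emph{ghost field} of percolation theory, as used by Aizenman
and Barsky \cite{AB}. Borgs, Chayes, van der Hofstad, Slade and Spencer
\cite{BCHSS} apply it to the critical window of finite graphs. They derive
cluster tails from two-sided bounds on the magnetization, which is the expected
fraction of vertices connected to a seed. Proposition~\ref{p:small} is an
analogue of that step for a single realization of the graph, which is why it
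leads directly to $|\Cmax|$.

Lemma~\ref{l:sellke} is Sellke's construction of the final size of an epidemic
\cite{Sel}; see also \cite{Sca}. Closely related exponential clocks encode
rank-1 graphs in the work of Limic \cite{Lim} and of Broutin, Duquesne and Wang
\cite{BDW}. The restart in Section~\ref{s:lower} is the classical device behind
the maximal inequalities of L\'evy and Ottaviani. Estimates like those of
Lemma~\ref{l:weights}, and the exponent $\delta$, appear in \cite{Hof}. Our
contribution is the reduction in Section~\ref{s:strategy} and its combination
with these known tools.

\section{Strategy of the proof}\label{s:strategy}

Section~\ref{s:seeds} relates $|\Cmax|$ to the set of vertices connected to a
seed. Section~\ref{s:reduction} states the one estimate that we need on this
set, and deduces the theorems from it.

\subsection{Random seeds and cluster sizes}\label{s:seeds}

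Give the vertices independent exponential labels with mean $1$, independently
of the graph. For $\gamma>0$, a \emph{$\gamma$-seed} is a vertex whose label is
at most $\gamma$. The \emph{seeded set} $G_\gamma$ is the union of the clusters
that contain a $\gamma$-seed. It increases with $\gamma$. Given the graph, the
clusters $\cluster$ belong to $G_\gamma$ independently, with probabilities
$1-\e^{-\gamma|\cluster|}$. The next two propositions hold for any random graph
on $[n]$.

\begin{proposition}[A large cluster contains a seed]\label{p:large}
If $\gamma k\geq1$, then
\[
\prob(|\Cmax|>k)\leq2\,\prob(|G_\gamma|>k).
\]
\end{proposition}

\begin{proof}
Given the graph, a cluster with more than $k$ vertices lies in $G_\gamma$ with
probability at least $1-\e^{-1}>1/2$.
\end{proof}

\begin{proposition}[Small clusters respond linearly]\label{p:small}
If $\gamma k\leq1$ and $a\in(0,1)$, then
\[
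\prob(|\Cmax|\leq k)\leq2\,\prob\big(|G_{a\gamma}|\leq4a|G_\gamma|\big).
\]
\end{proposition}

\begin{proof}
Condition on a graph with $|\Cmax|\leq k$, and on $G_\gamma$. A cluster
$\cluster\subseteq G_\gamma$ lies in $G_{a\gamma}$ with conditional probability
\[
\frac{1-\e^{-a\gamma|\cluster|}}{1-\e^{-\gamma|\cluster|}}\leq2a,
\]
because $x/2\leq1-\e^{-x}\leq x$ on $[0,1]$. So $|G_{a\gamma}|$ has conditional
mean at most $2a|G_\gamma|$. By Markov's inequality, it is at most
$4a|G_\gamma|$ with conditional probability at least $1/2$.
\end{proof}

\subsection{Reduction to one key proposition}\label{s:reduction}

From now on, we assume the hypotheses of Theorem~\ref{t:light} or of
Theorem~\ref{t:heavy}.

\begin{proposition}[Size of the seeded set]\label{p:key}
There is a constant $K\geq1$ such that, for all $\rho\in(0,1/K]$ and with
$\gamma=\rho^\delta$,
\begin{itemize}
\item[\rm(a)] $\prob(|G_\gamma|>K\rho n)\leq K(\rho h)^{1-2\delta}$;
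\item[\rm(b)] $\prob(|G_\gamma|<\rho n/K)\leq K(\rho h)^{1-2\delta}$.
\end{itemize}
\end{proposition}

Parts (a) and (b) are proved in Sections~\ref{s:upper} and~\ref{s:lower}. We
first derive \eqref{e:tails}.

\paragraph{The upper tail of $|\Cmax|$.}
We may assume that $K\leq\omega\leq h$: smaller $\omega$ are absorbed in the
constant, and for larger $\omega$ we have $\omega L>n$. Take
$\rho=\omega/(Kh)$. Then $\rho\leq1/K$, $K\rho n=\omega L$ and
$\gamma=\rho^\delta\geq1/L$. Propositions~\ref{p:large} and~\ref{p:key}(a) give
\[
\prob(|\Cmax|>\omega L)\leq2\,\prob(|G_\gamma|>K\rho n)
\leq2K(\omega/K)^{1-2\delta}.
\]

\paragraph{The lower tail of $|\Cmax|$.}
We may assume that $\omega\leq L$, since $|\Cmax|\geq1$. Take
$\rho=\omega^{1/\delta}/(Kh)$. Then $\rho\leq1/K$ and
$\gamma=\rho^\delta\leq\omega/L$. As $\delta>1$, we can fix $r\in(0,1)$ with
$r/K>4r^\delta K$. Put $a=r^\delta$, so that $a\gamma=(r\rho)^\delta$. If
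$|G_\gamma|\leq K\rho n$ and $|G_{a\gamma}|\geq r\rho n/K$, then
$|G_{a\gamma}|>4a|G_\gamma|$. We apply Proposition~\ref{p:small}, followed by
Proposition~\ref{p:key}(a) at $\rho$ and Proposition~\ref{p:key}(b) at $r\rho$,
and obtain
\[
\prob(|\Cmax|\leq L/\omega)
\leq2K\big[(\rho h)^{1-2\delta}+(r\rho h)^{1-2\delta}\big]
=O\big(\omega^{-(2-1/\delta)}\big).
\]
This proves Theorems~\ref{t:light} and~\ref{t:heavy}, subject to
Proposition~\ref{p:key}.\qed

\section{Preliminaries}

We estimate some sums of weights, represent $G_\gamma$ by $n$ independent
thresholds, and compute means and variances in that representation.

\subsection{Sums of weights}

\begin{lemma}[Weight estimates]\label{l:weights}
{\rm(a)} The sums $\ell_n$ and $\sum_i(1-\e^{-w_i})$ are $\Theta(n)$, and
\[
\theta\sum_iw_i^2=1+O(h^{1-\delta}),\qquad\sum_iw_i^3=O(h^3).
\]
{\rm(b)} Uniformly in $t\in(0,1]$,
\[
\theta\sum_iw_i(1-\e^{-tw_i})=t-\psi(t)+O(th^{1-\delta}),
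\]
where $\psi(t)=\expec[W(\e^{-tW}-1+tW)]/\expec[W]$ satisfies
$\psi(t)=\Theta(t^\delta)$.
\end{lemma}

\begin{proof}
In both cases $\prob(W>x)=O(x^{1-\tau})$ for all $x>0$. Hence
$q(y)=O(y^{-1/(\tau-1)})$, and
\[
\sum_iw_i^3=O\Big(\sum_{i\leq n}(n/i)^{3/(\tau-1)}\Big).
\]
This is $O(n)$ for $\tau>4$ and $O(n^{3/(\tau-1)})$ for $\tau<4$, that is,
$O(h^3)$ in each case.

Let $f$ be non-decreasing on $[0,\infty)$, with $0\leq f(x)\leq1+x^2$. The
function $q$ is non-increasing, and $q(U)$ has the law of $W$ when $U$ is
uniform on $(0,1)$. Therefore
\[
\int_{1/n}^1f(q(y))\,dy\leq\frac1n\sum_if(w_i)
\leq\int_0^1f(q(y))\,dy=\expec[f(W)].
\]
Since $\tau-1\geq\delta+1>2$, the two integrals differ by
$O\big(\int_0^{1/n}y^{-2/(\delta+1)}dy\big)=O(h^{1-\delta})$. The choices
$f(x)=x$ and $f(x)=1-\e^{-x}$ give the two $\Theta(n)$ estimates. As
$|\vep_n|\leq\Lambda h^{1-\delta}$, the first choice also gives
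$n\theta\,\expec[W]=1+O(h^{1-\delta})$. Thus, uniformly in $f$,
\[
\theta\sum_if(w_i)=\frac{\expec[f(W)]}{\expec[W]}+O(h^{1-\delta}).
\]
Take $f(x)=x^2$ and $f(x)=x(1-\e^{-tx})/t$, and use $\expec[W^2]=\expec[W]$.
This proves everything except the order of $\psi$.

Let $g(x)=x^2\wedge x^3$. Since $x(\e^{-x}-1+x)=\Theta(g(x))$ on $(0,\infty)$,
it remains to show that $\expec[g(tW)]=\Theta(t^{\delta+1})$ for $t\in(0,1]$.
For $\tau>4$, this follows from $t^3g(W)\leq g(tW)\leq t^3W^3$ and
$\expec[W^3]<\infty$. For $\tau\in(3,4)$,
\[
\prob(W>1/t)\leq\expec[g(tW)]
\leq3\int_0^\infty(x\wedge x^2)\,\prob(W>x/t)\,dx.
\]
The left side is $\Theta(t^{\tau-1})$ by the assumption on $F$. The right side
is $O(t^{\tau-1})$, because $(x\wedge x^2)x^{1-\tau}$ is integrable on
$(0,\infty)$.
\end{proof}

\subsection{Connection to independent thresholds}

Fix $\gamma>0$. Let $\xi_1,\ldots,\xi_n\in[0,\infty]$ be independent, with
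$\prob(\xi_i>t)=\e^{-\gamma-tw_i}$ for $t\geq0$. Define
\[
A(t)=\{i\colon\xi_i\leq t\},\qquad Y(t)=\theta\,w(A(t)).
\]
Let $s_0=0$ and $s_{j+1}=Y(s_j)$, and put $S=s_n$. Below, an exponential
variable with rate $0$ is infinite.

\begin{lemma}[Sellke's construction]\label{l:sellke}\
\begin{itemize}
\item[\rm(a)] $Y(S)=S$, and $S\leq t$ for every $t\geq0$ with $Y(t)\leq t$.
\item[\rm(b)] Given $A(S)$, the variables $\xi_i-S$, $i\notin A(S)$, are
independent and exponential with rates $w_i$.
\item[\rm(c)] $A(S)$ has the same law as $G_\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B_{-1}=\varnothing$ and $B_j=A(s_j)$, so that $s_j=\theta w(B_{j-1})$ for
$j\geq0$. As $Y$ is non-decreasing, so are $s_j$ and $B_j$. We have
$B_j=B_{j-1}$ for some $j\leq n$, and then $s_j=s_{j+1}=\cdots$. Hence
$Y(S)=S$. If $Y(t)\leq t$, then $s_j\leq t$ for all $j$, by induction. This
proves (a).

Prescribing $B_0,\ldots,B_j$ fixes $s_0,\ldots,s_{j+1}$ and amounts to a
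separate condition on each $\xi_i$. For $i\notin B_j$, that condition is
$\xi_i>s_j$. By lack of memory, the variables $\xi_i-s_j$, $i\notin B_j$, are
then conditionally independent and exponential with rates $w_i$. The case $j=n$
gives (b).

It follows that, given $B_0,\ldots,B_j$, the vertices $i\notin B_j$ enter
$B_{j+1}$ independently, with probabilities
\[
1-\e^{-w_i(s_{j+1}-s_j)}=1-\prod_{l\in B_j\setminus B_{j-1}}(1-p_{il}).
\]
Now let $D_j$ be the set of vertices within graph distance $j$ of a
$\gamma$-seed, with $D_{-1}=\varnothing$. These sets evolve by the same rule.
Indeed, $D_0,\ldots,D_j$ are found by inspecting the seeds and the edges that
meet $D_{j-1}$, and $i\notin D_j$ enters $D_{j+1}$ precisely when it has an
edge to $D_j\setminus D_{j-1}$. Moreover, both $B_0$ and $D_0$ contain each
vertex independently with probability $1-\e^{-\gamma}$. So $A(S)=B_n$ has the
law of $D_n=G_\gamma$.
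\end{proof}

\subsection{Means and variances}

Both parts of Proposition~\ref{p:key} are trivial when $\rho h<1$. They also
become weaker as $K$ increases, so we may choose $K$ separately for each. For
the rest of the paper, let
\[
1/h\leq\rho\leq1,\qquad\gamma=\rho^\delta,\qquad\beta=(\rho h)^{1-2\delta}.
\]
Since $n=h^{\delta+1}$ and $1<\delta\leq2$, we have
\begin{equation}\label{e:relations}
\rho h^{1-\delta}\leq\gamma\leq\rho,\qquad
\frac{\rho h^3}{n^2}=\gamma^2\beta,\qquad
\rho n\geq(\rho h)^{\delta+1}\geq\frac1\beta.
\end{equation}

\begin{lemma}[Estimates at a fixed time]\label{l:moments}
There are constants $c,C>0$ such that, whenever $t=u\rho\in(0,1/2]$,
\begin{gather}
\tfrac18-C(u+u^\delta)\leq\frac{\expec[Y(t)]-t}{\gamma}
\leq2+Cu-cu^\delta,\label{e:mean}\\
\Var(Y(t))\leq\theta^2\sum_iw_i^2(\gamma+tw_i)
\leq C(1+u)\gamma^2\beta,\label{e:var}\\
\prob\big(cu\rho n\leq|A(t)|\leq C(1+u)\rho n\big)
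\geq1-C\beta/u.\label{e:count}
\end{gather}
\end{lemma}

\begin{proof}
Write $\prob(\xi_i\leq t)=(1-\e^{-\gamma})+\e^{-\gamma}(1-\e^{-tw_i})$. By
$\theta\ell_n=1+\vep_n$ and Lemma~\ref{l:weights}(b),
\[
\expec[Y(t)]-t=(1-\e^{-\gamma})(1+\vep_n-t)-\e^{-\gamma}\psi(t)
+O(th^{1-\delta}).
\]
Once $|\vep_n|\leq1/4$, the first term lies in $[\gamma/8,2\gamma]$. Further,
$\e^{-\gamma}\psi(t)=\Theta(u^\delta\gamma)$, and $th^{1-\delta}\leq u\gamma$
by \eqref{e:relations}. This proves \eqref{e:mean}.

The first inequality in \eqref{e:var} holds by independence and
$\prob(\xi_i\leq t)\leq\gamma+tw_i$. By Lemma~\ref{l:weights}(a) and
$n\leq h^3$, we have $\theta=O(1/n)$, and both $\sum_iw_i^2$ and $\sum_iw_i^3$
are $O(h^3)$. The second inequality now follows from \eqref{e:relations}.

Finally, $t(1-\e^{-w_i})\leq1-\e^{-tw_i}\leq\prob(\xi_i\leq t)$ by concavity,
so $m=\expec|A(t)|$ satisfies
\[
t\sum_i(1-\e^{-w_i})\leq m\leq\gamma n+t\ell_n.
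\]
The left side is $\Theta(u\rho n)$ and the right side is $O((1+u)\rho n)$. As a
sum of independent indicators, $|A(t)|$ has variance at most $m$. By
Chebyshev's inequality and \eqref{e:relations}, it falls outside $[m/2,3m/2]$
with probability at most $4/m=O(\beta/u)$. This proves \eqref{e:count}.
\end{proof}

\section{An upper bound on the seeded set}\label{s:upper}

To bound $S$ from above, it suffices to find one time $t$ with $Y(t)\leq t$.

\begin{proof}[Proof of Proposition~\ref{p:key}(a)]
As $\delta>1$, we can fix $u\geq1$ so large that the right side of
\eqref{e:mean} is at most $-1$. Let $\rho\leq1/(2u)$ and $t=u\rho$, so that
$\expec[Y(t)]\leq t-\gamma$. By Lemma~\ref{l:sellke}(a), Chebyshev's inequality
and \eqref{e:var},
\[
\prob(S>t)\leq\prob(Y(t)>t)\leq\frac{\Var(Y(t))}{\gamma^2}=O(\beta).
\]
Together with \eqref{e:count}, this shows that
$|A(S)|\leq|A(t)|\leq C(1+u)\rho n$ with probability $1-O(\beta)$. By
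Lemma~\ref{l:sellke}(c), the claim holds for $K$ large enough.
\end{proof}

\section{A lower bound on the seeded set}\label{s:lower}

We now choose a time $t$ at which $Y(t)$ is likely to exceed $t$ by a multiple
of $\gamma$. Such an excess is unlikely to build up between times $S$ and $t$,
so $S\leq t$ is unlikely.

\begin{proof}[Proof of Proposition~\ref{p:key}(b)]
Let $t=u\rho$. By Lemma~\ref{l:weights}(a) and \eqref{e:relations}, we have
$t\,|\theta\sum_iw_i^2-1|=O(u\gamma)$. By this and \eqref{e:mean}, we can fix
$u\in(0,1/2]$ so small that
\begin{equation}\label{e:choice}
\expec[Y(t)]-t\geq\frac{\gamma}{10},\qquad
t\,\Big|\theta\sum_iw_i^2-1\Big|\leq\frac{\gamma}{40}.
\end{equation}
We split
\begin{equation}\label{e:split}
\prob(S\leq t)\leq\prob\big(Y(t)-t\leq\gamma/20\big)
+\prob\big(S\leq t,\ Y(t)-t>\gamma/20\big).
\end{equation}
The first term is $O(\beta)$ by \eqref{e:choice}, \eqref{e:var} and Chebyshev's
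inequality.

For the second term, condition on $A(S)$, which determines
$S=\theta w(A(S))$, and suppose that $S\leq t$. Since $Y(S)=S$,
\[
Y(t)-t=\theta\sum_{i\notin A(S)}w_i\indic{\xi_i-S\leq t-S}-(t-S).
\]
By Lemma~\ref{l:sellke}(b), these indicators are conditionally independent,
with means at most $w_i(t-S)$. So the conditional mean of $Y(t)-t$ is at most
$(t-S)(\theta\sum_iw_i^2-1)\leq\gamma/40$, by \eqref{e:choice}. Its conditional
variance is at most $\theta^2t\sum_iw_i^3=O(\gamma^2\beta)$, by \eqref{e:var}.
By Chebyshev's inequality, the second term in \eqref{e:split} is $O(\beta)$ as
well.

Thus $\prob(S\leq t)=O(\beta)$. Together with \eqref{e:count}, this shows that
$|A(S)|\geq|A(t)|\geq cu\rho n$ with probability $1-O(\beta)$. By
Lemma~\ref{l:sellke}(c), the claim holds for $K$ large enough.
\end{proof}

\end{document}
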